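\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\renewcommand\labelenumi{\textup{\alph{enumi})}}

\newcommand\rn{{\mathbb{R}^n}}
\newcommand\zn{{\mathbb{Z}^n}}
\newcommand\I{\mathbf{1}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand{\scalp}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title[The Liouville theorem in weighted $L^p$ spaces]{\bfseries The Liouville theorem for Fourier multipliers in weighted $L^p$ spaces and its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Schilling and Shargorodsky showed that the polynomially bounded solutions of $m(D)f=0$ are polynomials if the continuous symbol $m$ has no zero outside the origin. We consider solutions with $f/w\in L^p(\rn)$, where $1\le p\le\infty$ and $w$ is any weight which is comparable to a constant on each dyadic annulus. We prove that the Liouville theorem holds in this space if, and only if, $p=2$, or $1/w\in L^p$, or $w\in L^r$ with $1/r=\max\{0,1/2-1/p\}$. In all other cases, which include unweighted $L^p$ for $2<p<\infty$, it fails for a real symbol arbitrarily close to $1$. For symbols of H\"older--Zygmund regularity $\alpha>0$ it holds for all these weights if, and only if, $\alpha>n|1/2-1/p|$. We also treat generators of L\'evy processes and solutions of sub-exponential growth.
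\end{abstract}

\subjclass[2020]{Primary 42B15, 35B53; Secondary 42A65, 43A15, 60G51}
\keywords{Fourier multiplier; Liouville property; weighted $L^p$ space; Tauberian theorem; Riesz product}
\maketitle

\noindent
A harmonic function of polynomial growth on $\rn$ is a polynomial. Replace the Laplacian by a Fourier multiplier operator $m(D)$ whose symbol is continuous and has no zero in $\rn\setminus\{0\}$, and measure growth in a function space $X$. The expected statement is
\begin{gather}\label{eq:0}
    f\in X \;\;\&\;\; m(D)f=0 \implies f \text{ coincides a.e.\ with a polynomial}.
\end{gather}
The equation is understood weakly: $f$ is integrated against the images of test functions under the transpose of $m(D)$. One therefore has to assume that these integrals converge for all $f\in X$, and the question is whether anything else is needed. One cannot simply divide $m\widehat f=0$ by $m$, because $m$ is only continuous and $\widehat f$ is a distribution.

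For bounded $f$ and generators of L\'evy processes, \eqref{eq:0} is due to Alibaud \emph{et al.}\ \cite{ADEJ} and Berger \& Schilling \cite{BS}; K\"uhn \cite{K} considered polynomially bounded $f$. Berger, Schilling \& Shargorodsky \cite[Theorem 8]{BSS} proved \eqref{eq:0} for general continuous symbols and $|f(x)|\le C(1+|x|)^\beta$, $\beta\ge0$. With Sharia \cite{BSSS} they reached all submultiplicative bounds satisfying the Beurling--Domar condition, with entire functions in place of polynomials. Conditions such as $\int|f(x)|(1+|x|)^{-\beta}dx<\infty$, $\beta>n$, appear in Fall \& Weth \cite{FW} and Grzywny \& Kwa\'snicki \cite{GK}. The latter paper also contains an abstract Liouville theorem for symbols in an algebra with Wiener's $1/f$ property, and it shows that the product of a positive continuous function and a non-zero distribution can vanish. By duality, \eqref{eq:0} is related to Wiener's problem on the closure of translates, see Lev \& Olevskii \cite{LO} and Le Manach \cite{LM}, where the kernels are assumed to be integrable.

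Here we decide \eqref{eq:0} for $X=\{f\mid f/w\in L^p\}$, for all $1\le p\le\infty$ and all weights $w$ which are comparable to a constant on each dyadic annulus (Theorem~\ref{th:main}). The positive part contains \cite[Theorem 8]{BSS}, and its proof does not need the kernels to form an algebra. The same argument covers L\'evy generators, gives the exact H\"older regularity which makes the theorem true for all these weights (Theorem~\ref{th:hoelder}), and extends the Liouville theorem of \cite{BSSS} to all $p$ (Theorem~\ref{th:subexp}). The last two sections contain counterexamples for all remaining pairs $(p,w)$, including the borderline ones.

\begin{notation}
Throughout, $1\le p\le\infty$ and $1/p+1/q=1$. We write $\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,dx$, $\widetilde\phi(x)=\phi(-x)$, $\scalp fg=\int fg\,dx$ and $\Lambda(x)=(1+|x|^2)^{1/2}$. The space $L^p_w$ has the norm $\|f\|_{p,w}=\|wf\|_p$, and $\|a\|_{M_q}$ is the norm of $a(D)$ on $L^q(\rn)$. The open ball of radius $R$ about $0$ is $B_R$. We fix $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$, and put $\chi_R=\chi(\cdot/R)$. The letter $C$ denotes constants which may change from line to line.
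\end{notation}

\section{The Liouville theorem for functions in weighted $L^p$ spaces}\label{sec-1}

A measurable function $w:\rn\to(0,\infty)$ is a \textbf{regular weight} if
\begin{gather*}
    w(x)\le Cw(y)\quad\text{whenever}\quad \tfrac12\Lambda(y)\le\Lambda(x)\le2\Lambda(y).
\end{gather*}
No monotonicity is required, and $1/w$ is regular together with $w$. By iteration and Peetre's inequality $\Lambda(x+y)\le\sqrt2\Lambda(x)\Lambda(y)$, there is some $d\ge0$ with
\begin{gather}\label{eq:moderate}
    w(x+y)\le Cw(x)\Lambda(y)^d,\quad x,y\in\rn.
\end{gather}
We call $m\in C(\rn)$ \textbf{admissible} for $(p,w)$ if $\widetilde m(D)$ maps $C_c^\infty(\rn)$ into $L^q_w$. This means that, for each $\phi\in C_c^\infty(\rn)$, the function $\widetilde m\widehat\phi$ is the distributional Fourier transform of an element $\widetilde m(D)\phi$ of $L^q_w$. A \textbf{solution} is a function $f\in L^p_{1/w}$ such that
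\begin{gather*}
    \scalp{f}{\widetilde m(D)\phi}=0\quad\text{for all }\phi\in C_c^\infty(\rn).
\end{gather*}
Admissibility is exactly what makes this pairing converge for every $f\in L^p_{1/w}$.

\begin{theorem}[Liouville property in weighted $L^p$ spaces]\label{th:main}
Let $1\le p\le\infty$, let $w$ be a regular weight, and let $1/r=\max\{0,1/2-1/p\}$. The following assertions are equivalent.
\begin{enumerate}
\item For every admissible $m$, every solution $f$ satisfies $\supp\widehat f\subset\{m=0\}$.
\item For every admissible $m$ with $\{m=0\}\subset\{0\}$, every solution coincides a.e.\ with a polynomial.
\item $p=2$, or $1/w\in L^p(\rn)$, or $w\in L^r(\rn)$.
\end{enumerate}
If \textup{c)} fails, then for every $\eps\in(0,1)$ there is a periodic admissible symbol $m:\rn\to[1-\eps,1+\eps]$ which has a smooth solution that is not a polynomial.
\end{theorem}

\begin{example}
For $w=\Lambda^\beta$, $\beta\in\mathbb R$, the Liouville theorem holds except in the following three cases, where it fails:
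\begin{align*}
    &1\le p<2 &&\text{and}\qquad 0<\beta\le n/p;\\
    &2<p<\infty &&\text{and}\qquad n/p-n/2\le\beta\le n/p;\\
    &p=\infty &&\text{and}\qquad {-n/2}\le\beta<0.
\end{align*}
The case $p=\infty$, $\beta\ge0$ is \cite[Theorem 8]{BSS}.

If $w$ is a regular weight which increases with $|x|$ and $1/w\in L^p$, then $L^q_w$ is a convolution algebra, so this part of Theorem~\ref{th:main} is within reach of the methods of \cite{BSS,GK}. In general there is no such algebra, even for $p=\infty$. For instance, $w(x)=\Lambda(x)^{\sin^2\log\log(3+|x|)}\ge1$ is regular and unbounded. It is not submultiplicative, since it equals $1$ on arbitrarily large spheres.
\end{example}

A distribution supported in $\{0\}$ is the Fourier transform of a polynomial, so a) implies b). In this section we prove that c) implies a). The last assertion of the theorem, which gives b)$\Rightarrow$c), is proved in Section~\ref{sec-5}.

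With a view to Section~\ref{sec-3} we allow an extra factor in the weight. Let $h:\rn\to[1,\infty)$ be measurable, locally bounded and \textbf{submultiplicative}, i.e.\ $h(x+y)\le h(x)h(y)$. For Theorem~\ref{th:main} only $h=1$ is needed. Put
\begin{gather*}
    W:=wh\quad\text{and}\quad G:=2^{d/2}\Lambda^dh.
\end{gather*}
Then $G$ is submultiplicative and $W(x+y)\le CW(x)G(y)$. Hence, for $\theta\in L^1_G$, $u\in L^q_W$ and $F\in L^p_{1/W}$,
\begin{gather}\label{eq:module}
    \theta*u\in L^q_W,\qquad F*\widetilde\theta\in L^p_{1/W},\qquad \scalp{F*\widetilde\theta}{u}=\scalp{F}{\theta*u},
\end{gather}
with absolutely convergent integrals. The next lemma takes the place of a Neumann series for $(\delta_0-\kappa)^{-1}$, which need not make sense in $L^q_W$.

\begin{lemma}\label{le:key}
Let $F\in L^p_{1/W}$ and $\kappa\in L^q_W$ satisfy
\begin{gather}\label{eq:fixed}
    \scalp Fg=\scalp{F}{g*\kappa}\quad\text{for all }g\in C_c^\infty(\rn).
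\end{gather}
Put $\eps_0:=5^{-d-1}$. Assume that there is a norm $\|\cdot\|_*$ on $C_c^\infty(\rn)$ such that
\begin{gather}\label{eq:star}
    \|g*u\|_{q,h}\le\|g\|_*\|u\|_{q,h}\quad\text{and}\quad\|g*(\chi_R\kappa)\|_*\le\eps_0\|g\|_*
\end{gather}
for all $g\in C_c^\infty(\rn)$, $u\in L^q_h$ and $R\ge R_0$, where $R_0\ge1$ is fixed. Then $F=0$.
\end{lemma}
\begin{proof}
Fix $\phi\in C_c^\infty(B_1)$. By \eqref{eq:module}, $F_1:=F*\widetilde\phi$ lies in $L^p_{1/W}$ and satisfies \eqref{eq:fixed}. It suffices to show that $F_1=0$. Define
\begin{gather*}
    N(R):=\sup\left\{|\scalp{F_1}{g}| \mid g\in C_c^\infty(B_R),\ \|g\|_*\le1\right\},\quad R\ge R_0.
\end{gather*}
For such $g$ we have $|\scalp{F_1}g|=|\scalp F{g*\phi}|\le\|F\|_{p,1/W}\|\phi\|_{q,h}\sup_{B_{R+1}}w$. Thus $N(R)\le CR^d$.

Now split $\kappa=\chi_R\kappa+\sum_{j\ge1}\kappa_j$, where $\kappa_j$ is the restriction of $(1-\chi_R)\kappa$ to $\{2^jR\le|x|<2^{j+1}R\}$. Since $g*(\chi_R\kappa)\in C_c^\infty(B_{5R})$, the second inequality in \eqref{eq:star} gives
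\begin{gather*}
    |\scalp{F_1}{g*(\chi_R\kappa)}|\le\eps_0N(5R).
\end{gather*}
Both $\kappa_j$ and $g*\kappa_j$ vanish outside $S_j:=\{2^{j-1}R\le|x|\le2^{j+2}R\}$, and on $S_j$ the weight $w$ is comparable to a constant. Therefore
\begin{gather*}
    \int|F_1|\,|g*\kappa_j|\,dx\le\|F_1\I_{S_j}\|_{p,1/h}\|\kappa_j\|_{q,h}\le C\|F_1\I_{S_j}\|_{p,1/W}\|\kappa_j\|_{q,W}.
\end{gather*}
The sets $S_j$ have bounded overlap. By H\"older's inequality, the sum over $j$ is at most
\begin{gather*}
    \tau(R):=C\|F_1\I_{\{|x|\ge R\}}\|_{p,1/W}\,\|\kappa\I_{\{|x|\ge R\}}\|_{q,W},
\end{gather*}
which decreases to $0$ because at least one of $p,q$ is finite. Now \eqref{eq:fixed} yields
\begin{gather*}
    N(R)\le\eps_0N(5R)+\tau(R).
\end{gather*}
We iterate this inequality. As $\eps_0^lN(5^lR)\le C5^{-l}R^d\to0$, we obtain $N(R)\le2\tau(R)$. But $N$ is increasing and $\tau(R)\to0$, so $N=0$.
\end{proof}

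\begin{proof}[Proof of Theorem~\ref{th:main}, \textup{c)}$\Rightarrow$\textup{a)}]
We localize as in the usual proof of Wiener's theorem \cite[9.2, 9.3]{Ru}. Let $\widetilde m(\xi_0)\ne0$; we have to show that $-\xi_0\notin\supp\widehat f$. Choose $\phi\in C_c^\infty(\rn)$ such that $K:=\widetilde m(D)\phi$ satisfies $\widehat K(\xi_0)=1$. The function $f$ annihilates all translates of $K$, so by Fubini's theorem $\scalp f{\theta*K}=0$ for all $\theta\in L^1_G$. For $t>0$ define $\zeta\in\mathcal S(\rn)$ by $\widehat\zeta(\xi)=\chi((\xi-\xi_0)/t)$, and put
\begin{gather*}
    \kappa:=\zeta-\zeta*K\in L^q_w.
\end{gather*}
Take $\theta\in\mathcal S(\rn)$ with $\widehat\theta(\xi_0)\ne0$ and $\widehat\zeta=1$ on $\supp\widehat\theta$, and let $F:=f*\widetilde\theta$. For $g\in C_c^\infty(\rn)$,
\begin{gather}\label{eq:local}
    \scalp F{g*\kappa}=\scalp f{\theta*g*\zeta}-\scalp f{\theta*g*\zeta*K}=\scalp f{\theta*g}=\scalp Fg.
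\end{gather}
It remains to show that $F=0$ if $t$ is small.

The norm $\|\cdot\|_{M_q}$ is invariant under translations and dilations, so
\begin{gather*}
    \|\widehat\kappa\|_{M_q}=\|a_t\|_{M_q},\quad\text{where}\quad a_t(\xi):=\chi(\xi)\big(1-\widehat K(\xi_0+t\xi)\big).
\end{gather*}
Moreover, $\widehat{\chi_R\kappa}=(2\pi)^{-n}\widehat{\chi_R}*\widehat\kappa$, whence $\|\widehat{\chi_R\kappa}\|_{M_q}\le\|\widehat\chi\|_1\|a_t\|_{M_q}$ for all $R$. Lemma~\ref{le:key}, with $h=1$ and $\|g\|_*=\|\widehat g\|_{M_q}$, therefore gives $F=0$ for small $t$, provided that
\begin{gather}\label{eq:small}
    \lim_{t\to0}\|a_t\|_{M_q}=0.
\end{gather}

If $p=2$, then \eqref{eq:small} is just the continuity of $\widehat K$ at $\xi_0$.

If $\widehat K=\widehat u$ near $\xi_0$ for some $u\in L^1$, let $\chi=\widehat\eta$. For small $t$, the $L^1$ norm of the inverse Fourier transform of $a_t$ is at most $\int|u(y)|\,\|\eta-\eta(\cdot-ty)\|_1\,dy$. This tends to $0$, and \eqref{eq:small} follows. In particular this settles the case $1/w\in L^p$, in which $K\in L^q_w\subset L^1$.

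Finally, let $w\in L^r$. For $p>2$, H\"older's inequality gives $f\in L^2$. For $p\le2$, the weight is bounded and $f\in L^p$. In both cases $F\in L^2$. By \eqref{eq:local} and Plancherel's theorem, $\widehat F(-\xi)(1-\widehat\kappa(\xi))=0$ a.e. Since $\|\widehat\kappa\|_\infty<1$ for small $t$, we get $F=0$.
\end{proof}

\begin{remark}\label{re:zeros}
If $1/w\in L^p$, the condition $\{m=0\}\subset\{0\}$ is also necessary for all solutions to be polynomials. Indeed, $e^{i\xi\cdot x}$ then lies in $L^p_{1/w}$, and its pairing with $\widetilde m(D)\phi$ is $m(\xi)\widehat\phi(-\xi)$.

For $p=2$ and $w=\Lambda^\beta$, $\beta>0$, all solutions are polynomials if, and only if, every compact subset of $\{m=0\}\setminus\{0\}$ has Bessel capacity $C_{\beta,2}$ zero. To see this, recall that a compact set of capacity zero carries no non-zero distribution from $H^{-\beta}$, whereas a compact set of positive capacity carries a non-zero positive measure $\mu\in H^{-\beta}$, see \cite[Theorem 2.2.7, Corollary 3.3.4]{AH}. Sufficiency thus follows from Theorem~\ref{th:main}a). For necessity let $\widehat f=\mu$ and $K=\widetilde m(D)\phi$. Since $\widehat{\chi_RK}\to\widehat K$ locally uniformly,
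\begin{gather*}
    \scalp fK=\lim_{R\to\infty}\scalp f{\chi_RK}=(2\pi)^{-n}\int m(\xi)\widehat\phi(-\xi)\,\mu(d\xi)=0.
\end{gather*}
On the circle, a criterion of this kind is due to Richter, Ross \& Sundberg \cite{RRS}.
\end{remark}

\section{The Liouville theorem for L\'evy generators and H\"older symbols}\label{sec-2}

A little more regularity of the symbol makes condition c) of Theorem~\ref{th:main} superfluous. We write $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(\rn)$ for the H\"older--Zygmund space; for non-integer $\alpha>0$ this is the usual H\"older space. Put
\begin{gather*}
    \alpha_p:=n\left|\tfrac12-\tfrac1p\right|.
\end{gather*}

\begin{theorem}[Liouville property for all regular weights]\label{th:hoelder}
Let $1\le p\le\infty$.
\begin{enumerate}
\item Let $w$ be any regular weight and let $m$ be admissible. Assume that near each point of $\{m\ne0\}$ the symbol $m$ coincides with the Fourier transform of an integrable function, or with a function in $\mathcal C^\alpha$ for some $\alpha>\alpha_p$. Then every solution satisfies $\supp\widehat f\subset\{m=0\}$.
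\item If $p\ne2$, there are a regular weight $w$ and a strictly positive admissible symbol $m\in\mathcal C^{\alpha_p}$ which has a solution that is not a polynomial. For $2<p<\infty$ one can take $w=1$.
\end{enumerate}
\end{theorem}

Part b) is proved in Section~\ref{sec-5}.

\begin{proof}[Proof of Theorem~\ref{th:hoelder}\textup{a)}]
It suffices to check \eqref{eq:small}. For Fourier transforms of integrable functions this was done above. In the other case we may assume that $\alpha$ is not an integer. Then $a_t\to0$ in $\mathcal C^\alpha$, and \eqref{eq:small} follows from the classical bound $\|a\|_{M_q}\le C\|a\|_{\mathcal C^\alpha}$ for $a$ supported in $B_4$, which goes back to Hirschman \cite{Hi}.

We recall its proof. Let $\|a\|_{\mathcal C^\alpha}\le1$. The $j$th Littlewood--Paley piece of $a$ is $O(2^{-j\alpha})$ in $L^\infty$ and in $L^2$. By the Cauchy--Schwarz inequality its kernel is $O(2^{j(n/2-\alpha)})$ in $L^1$. By the Riesz--Thorin theorem its $M_q$ norm is $O(2^{j(\alpha_p-\alpha)})$, which is summable.
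\end{proof}

\begin{example}
Let $\psi$ be the characteristic exponent of a L\'evy process with L\'evy measure $\nu$. Then $\psi(D)$ maps $C_c^\infty(\rn)$ into $L^1(\rn)$, see \cite[Example 6]{BSS}, so $\psi$ is locally the Fourier transform of an integrable function. The function $\widetilde\psi(D)\phi$ is bounded and equals $-\int\phi(x-y)\,\nu(dy)$ for large $|x|$. Hence $\psi$ is admissible if
\begin{gather*}
    x\mapsto w(x)\,\nu(x+B_1)\,\I_{\{|x|\ge2\}}\quad\text{belongs to }L^q(\rn).
\end{gather*}
If, in addition, $\{\psi=0\}=\{0\}$, then every solution in $L^p_{1/w}$ is a polynomial. This holds for every $p$ and every regular weight. For $p\in\{1,\infty\}$ and power-logarithmic weights, compare \cite[Corollary 1.8]{GK}.
\end{example}

\section{The Liouville theorem for sub-exponentially growing functions}\label{sec-3}

We return to the weight $W=wh$ and assume the \textbf{Beurling--Domar condition}
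\begin{gather}\label{eq:BD}
    \sum_{l=1}^\infty l^{-2}\log h(lx)<\infty\quad\text{for all }x\in\rn.
\end{gather}
Then $G$ satisfies \eqref{eq:BD} as well. Admissible symbols and solutions for $(p,W)$ are defined as before. For $p=\infty$ and $w=1$, the next theorem gives the Liouville theorem of \cite[Section 3]{BSS} and the qualitative part of that in \cite{BSSS}.

\begin{theorem}[Liouville property for sub-exponential weights]\label{th:subexp}
Let $w$ be a regular weight with $1/w\in L^p(\rn)$, let $h$ satisfy \eqref{eq:BD}, and let $m$ be admissible for $(p,wh)$. Every solution $f\in L^p_{1/(wh)}$ coincides a.e.\ with an entire function of exponential type zero if, and only if, $\{m=0\}\subset\{0\}$. If $h$ is polynomially bounded, these entire functions are polynomials.
\end{theorem}

The proof uses three facts about a submultiplicative weight $G\ge1$ satisfying \eqref{eq:BD}. The first two are classical, see Domar \cite{Do}; the third is \cite[Theorem 4.1]{BSSS}.
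\begin{itemize}
\item[(D1)] The spectral radius of $u$ in the convolution algebra $L^1_G$ is $\|\widehat u\|_\infty$.
\item[(D2)] If $E$ is compact and $U\supset E$ is open, there is $\zeta\in L^1_G$ such that $0\le\widehat\zeta\le1$, $\widehat\zeta=1$ near $E$, and $\supp\widehat\zeta$ is a compact subset of $U$.
\item[(D3)] Let $f\in L^\infty_{1/G}$. Suppose that for each $\xi\ne0$ there is $\theta\in L^1_G$ with $f*\widetilde\theta=0$ and $\widehat\theta(\xi)\ne0$. Then $f=f*\widetilde\zeta$ for every $\zeta\in L^1_G$ with $\widehat\zeta=1$ near $0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:subexp}]
Note that $L^q_W\subset L^1_h$. Necessity follows as in Remark~\ref{re:zeros}, so let $\{m=0\}\subset\{0\}$.

First, every $\zeta$ as in (D2) factors as $\phi*\zeta'$ with $\phi\in C_c^\infty(\rn)$ and $\zeta'\in L^1_G$. Indeed, take $\zeta_1$ as in (D2) with $\widehat\zeta_1=1$ on $\supp\widehat\zeta$, and $\phi$ with $|1-\widehat\phi|\le\frac12$ on $\supp\widehat\zeta_1$. By (D1), the series $\zeta':=\sum_{j\ge0}\zeta*(\zeta_1-\zeta_1*\phi)^{*j}$ converges, and $\phi*\zeta'=\zeta$. In particular, $\zeta\in L^q_W$ and $\partial_j\zeta\in L^1_G$.

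Let $\xi_0\ne0$ and choose $K$ as in Section~\ref{sec-1}. Take $\zeta$ from (D2) for $E=\{\xi_0\}$ and a neighbourhood $U$ so small that $\kappa:=\zeta-\zeta*K\in L^q_W$ satisfies $\|\widehat\kappa\|_\infty<\eps_0/2$. By (D1) for the weight $h$,
\begin{gather*}
    \|g\|_*:=\sup_{j\ge0}\,(2/\eps_0)^j\|\kappa^{*j}*g\|_{1,h}
\end{gather*}
is a norm on $L^1_h$. It dominates $\|g\|_{1,h}$, and
\begin{gather*}
    \|g*(\chi_R\kappa)\|_*\le\big(\eps_0/2+\|(1-\chi_R)\kappa\|_{1,h}\big)\|g\|_*.
\end{gather*}
So \eqref{eq:star} holds for large $R$. By \eqref{eq:local} and Lemma~\ref{le:key}, $f*\widetilde\theta=0$ whenever $\theta\in L^1_G$ and $\widehat\zeta=1$ on $\supp\widehat\theta$. If $h$ is polynomially bounded, we can take $\theta\in\mathcal S(\rn)$. Then $\supp\widehat f\subset\{0\}$, and $f$ is a polynomial.

In general, apply (D3) to $f*\phi\in L^\infty_{1/G}$ for all $\phi\in C_c^\infty(\rn)$. This gives $f=f*\widetilde\zeta$, where $\zeta$ now comes from (D2) with $E=\{0\}$ and $U=B_\eps$. By the factorization of $\zeta$, the function $f$ is smooth, $|f|\le CG$, and $\partial_jf=f*\partial_j\widetilde\zeta$. The spectral radius of $\partial_j\zeta$ in $L^1_G$ is less than $\eps$. Iteration gives $|\partial^\gamma f|\le C_\eps\eps^{|\gamma|}G$ for all multi-indices $\gamma$. Since $\eps>0$ is arbitrary, $f$ extends to an entire function of exponential type zero.
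\end{proof}

\section{Riesz products and chirps}\label{sec-4}

From now on $p\ne2$ and $s:=\max\{p,q\}>2$, so that $\alpha_p=n(1/2-1/s)$. The counterexamples are built on $\zn$. We construct $k$ and $f$ with $k*f=0$ by correcting both factors repeatedly, in the manner of S.~Brown's factorization technique \cite{Br}. This section provides the corrections.

A \textbf{sequence} is a finitely supported function $u:\zn\to\mathbb C$. We put $\widehat u(\xi)=\sum_xu(x)e^{-ix\cdot\xi}$ and $u^*(x)=\overline{u(-x)}$, and $\delta_x$ is the unit mass at $x$. For $L\in\mathbb N$ let $D_Lu:=\sum_xu(x)\delta_{Lx}$. Errors are measured in a norm of Fig\`a-Talamanca's type \cite{FT},
\begin{gather*}
    \|e\|_A:=\inf\Big\{\sum_i\|u_i\|_q\|v_i\|_p \;\Big|\; e=\sum_iu_i*v_i\Big\},
\end{gather*}
where the sums are finite and $u_i,v_i$ are sequences. This norm is symmetric in $p$ and $q$, and
\begin{gather}\label{eq:A1}
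    \|e\|_\infty\le\|e\|_A\le\|e\|_s\le\|e\|_2\le\|\widehat e\|_\infty,\quad \|g*e\|_A\le\|g\|_1\|e\|_A,\quad\|D_Le\|_A\le\|e\|_A.
\end{gather}
If $u$ and $v$ are supported in $B_{L/2}$, the translates of each of them by $L\zn$ are disjointly supported. Hence, for all sequences $g$ and $1\le t\le\infty$,
\begin{gather}\label{eq:A2}
    \|u*D_Lg\|_t=\|u\|_t\|g\|_t,\qquad\|u*v*D_Lg\|_A\le\|u\|_q\|v\|_p\|g\|_A.
\end{gather}
Applying this to an almost optimal representation of $e$, we find $L(e)$ such that
\begin{gather}\label{eq:A3}
    \|e*D_Lg\|_A\le2\|e\|_A\|g\|_A\quad\text{for all $g$ and all }L\ge L(e).
\end{gather}

The first lemma uses Riesz products which depend analytically on a parameter. Such products also drive the construction in \cite{LO}, where the use of analyticity is traced back to Piatetski-Shapiro and Kaufman.

\begin{lemma}\label{le:riesz}
Let $1<p<\infty$, $p\neq2$, and $\eps\in(0,1)$. There are sequences $a,b$ with $\|a\|_q=\|b\|_p=1$ such that $\|a\|_A$, $\|b\|_A$ and $\|a*b-\delta_0\|_A$ are at most $\eps$.
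\end{lemma}
\begin{proof}
By symmetry let $p>2$. We work on the first coordinate axis. For $t>0$ and $\omega\in\mathbb C$, $|\omega|=1$, put
\begin{gather*}
    a_{t,\omega}:=\frac{\delta_0+t^{p-1}\overline\omega\,\delta_{-1}}{(1+t^p)^{1/q}},\qquad
    b_{t,\omega}:=\frac{\delta_0+t\omega\,\delta_1}{(1+t^p)^{1/p}},\qquad
    z(t,\omega):=\frac{(t\omega,\,t^{p-1}\overline\omega)}{1+t^p}\in\mathbb C^2.
\end{gather*}
Then $\|a_{t,\omega}\|_q=\|b_{t,\omega}\|_p=1$, and $a_{t,\omega}*b_{t,\omega}=\delta_0+z_1\delta_1+z_2\delta_{-1}$ with $z=z(t,\omega)$. The set of all $z(t,\omega)$ is symmetric about $0$. It spans $\mathbb C^2$ over $\mathbb R$, because $t^{p-2}$ is not constant. So its convex hull contains a ball $\{|z|\le\rho\}$ with $\rho>0$.

For $N\in\mathbb N$ and $z\in\mathbb C^2$, let $\Phi(z)$ be the convolution product of the $N$ sequences
\begin{gather*}
    \delta_0+z_1\delta_{2^j}+z_2\delta_{-2^j},\quad j=0,\dots,N-1.
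\end{gather*}
Let $|z|\le\rho$. Writing each factor as a convex combination, we see that $\Phi(z)$ is a convex combination of terms $a'*b'$. Here $a'$ is the convolution product of sequences $D_{2^j}a_{t_j,\omega_j}$, $0\le j<N$, and $b'$ is that of the $D_{2^j}b_{t_j,\omega_j}$. Binary expansions are unique, so $\|a'\|_q=\|b'\|_p=1$. Thus $\|\Phi(z)\|_A\le1$. The map $\Phi$ is a polynomial in $z$ with $\Phi(0)=\delta_0$, and Schwarz's lemma gives
\begin{gather*}
    \|\Phi(z)-\delta_0\|_A\le2|z|/\rho,\quad|z|\le\rho,
\end{gather*}
uniformly in $N$.

Fix $t\in(0,\rho]$ with $|z(t,1)|\le\eps\rho/2$. Let $a$ and $b$ be the products $a'$ and $b'$ with $t_j=t$ and $\omega_j=1$ for all $j$. Then $a*b=\Phi(z(t,1))$ is within $\eps$ of $\delta_0$. Since $b=(1+t^p)^{-N/p}\Phi((t,0))$, we have $\|b\|_A\le(1+t^p)^{-N/p}$. Finally, $\|a\|_A\le\|a\|_p=\|a_{t,1}\|_p^N$, and $\|a_{t,1}\|_p<\|a_{t,1}\|_q=1$. It remains to take $N$ large.
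\end{proof}

\begin{lemma}\label{le:factor}
Let $p\neq2$, $\|e\|_A<1$ and $\eps>0$. There are sequences $u,v$ with $\|u\|_q\le1$, $\|v\|_p\le1$ and $\|u*v-e\|_A\le\eps$. If $1<p<\infty$, one can also achieve $\|v\|_A\le\eps$.
\end{lemma}
\begin{proof}
For $p=\infty$ take $(u,v)=(\delta_0,e)$, and for $p=1$ take $(u,v)=(e,\delta_0)$. Otherwise write $e=\sum_iu_i*v_i$ with $\|u_i\|_q^q=\|v_i\|_p^p=t_i$ and $\sum_it_i<1$. Choose $L$ such that all $u_i,v_i$ are supported in $B_{L/2}$. Define successively
\begin{gather*}
    U_i:=\delta_{x_i}*u_i*D_La_i,\qquad V_i:=\delta_{-x_i}*v_i*D_Lb_i,
\end{gather*}
where $a_i,b_i$ come from Lemma~\ref{le:riesz} with a parameter $\eps_i$. The points $x_i$ are chosen so that the $U_i$ have disjoint supports, and so do the $V_i$. By \eqref{eq:A2}, $u:=\sum_iU_i$ and $v:=\sum_iV_i$ satisfy $\|u\|_q^q=\|v\|_p^p=\sum_it_i<1$. By \eqref{eq:A1},
\begin{gather*}
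    \|V_i\|_A\le\eps_i\|v_i\|_1,\qquad\|U_i*V_i-u_i*v_i\|_A\le\eps_i\|u_i*v_i\|_1,\\
    \|U_i*V_j\|_A+\|U_j*V_i\|_A\le\eps_i\big(\|u_i\|_1\|V_j\|_1+\|U_j\|_1\|v_i\|_1\big),\quad j<i.
\end{gather*}
We pick $\eps_i$ after $U_j,V_j$, $j<i$, have been fixed. So the sum of all these bounds can be made smaller than $\eps$.
\end{proof}

The second tool is a flat sequence whose Fourier transform has modulus close to $1$ on most of the torus. For borderline weights it has to be spread over many dyadic scales. Let $Q_j:=[2^j,2^{j+1})^n\cap\zn$.

\begin{lemma}\label{le:chirp}
For every $\eta>0$ there are $C_\eta$ and $j_\eta\in\mathbb N$ with the following property. Let $J$ be a finite set of integers $j\ge j_\eta$, and let $\ell_j\ge2^{-j/2}$, $\sum_{j\in J}\ell_j=1$. Then there is a sequence $c$, supported in $\bigcup_{j\in J}Q_j$, such that
\begin{gather}
    \|c\I_{Q_j}\|_t\le C_\eta\,\ell_j^{1/2}\,2^{nj(1/t-1/2)},\quad j\in J,\ 1\le t\le\infty,\label{eq:c1}\\
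    \|\widehat c\|_\infty\le2,\qquad\|c*c^*-\delta_0\|_s\le\eta,\qquad\|c*c\|_s\le\eta.\label{eq:c2}
\end{gather}
If $c_j$ denotes this sequence for $J=\{j\}$, then
\begin{gather}\label{eq:c3}
    \|c_i*c_j\|_s+\|c_i*c_j^*\|_s\le C_\eta2^{-\alpha_p\max\{i,j\}},\quad i\ne j.
\end{gather}
\end{lemma}
\begin{proof}
Choose $\psi\in C_c^\infty(0,1)$, $0\le\psi\le1$, such that $1-\prod_{k=1}^n\psi(\tau_k)^2$ has norm at most $\eta/2$ in $L^2((0,1)^n)$. Constants may depend on $\psi$. Let
\begin{gather*}
    P(\tau):=\frac{\tau^2+5\tau}4,\qquad E_\lambda:=\psi e^{-2\pi i\lambda P},\qquad I(\lambda,y):=\int E_\lambda(\tau)e^{2\pi iy\tau}\,d\tau.
\end{gather*}
On $[0,1]$ we have $\frac54\le P'\le\frac74$ and $P''=\frac12$. Van der Corput's lemma and integration by parts \cite[Chapter VIII.1]{St} give, for $\lambda\ge1$ and every $M$,
\begin{gather}\label{eq:vdc}
    |I(\lambda,y)|\le C\lambda^{-1/2}\ \text{ for all }y,\qquad|I(\lambda,y)|\le C_M(\lambda+|y|)^{-M}\ \text{ for }y\notin[\lambda,2\lambda).
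\end{gather}
Divide $[0,1]$ into intervals $[t_j,t_j+\ell_j]$, $j\in J$, and define $g_j\in\ell^1(\zn)$ by
\begin{gather*}
    \widehat{g_j}(2\pi\tau):=E_{2^j\ell_j}\Big(\frac{\tau_1-t_j}{\ell_j}\Big)\prod_{k=2}^nE_{2^j}(\tau_k),\quad\tau\in[0,1]^n.
\end{gather*}
Then
\begin{gather*}
    |g_j(x)|=\ell_j|I(2^j\ell_j,\ell_jx_1)|\prod_{k=2}^n|I(2^j,x_k)|\le C\ell_j^{1/2}2^{-nj/2}.
\end{gather*}
So $c:=\sum_jg_j\I_{Q_j}$ satisfies \eqref{eq:c1}. Each of the $n$ one-dimensional factors has sum $O(2^j)$ over $\mathbb Z$. As $2^j\ell_j\ge2^{j/2}$, its sum outside $[2^j,2^{j+1})$ is $O(2^{-j(M-1)/2})$. With $M$ large we get $\|g_j-g_j\I_{Q_j}\|_1\le C2^{-nj}$. Hence $g:=\sum_jg_j$ satisfies $\|\widehat c-\widehat g\|_\infty\le C2^{-nj_\eta}$.

The functions $\widehat{g_j}$ have disjoint supports. Therefore $|\widehat g|\le1$, $\|g*g^*-\delta_0\|_2\le\eta/2$ and $g*g=\sum_jg_j*g_j$. The first bound in \eqref{eq:vdc}, with $\psi^2$ in place of $\psi$, gives $\|g*g\|_\infty\le C2^{-nj_\eta/2}$. Since $\|g*g\|_2\le1$, it follows that $\|g*g\|_s\le C2^{-\alpha_pj_\eta}$. This proves \eqref{eq:c2} if $j_\eta$ is large.

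For \eqref{eq:c3} we may assume $i>j$. Let $g_i,g_j$ be formed with $\ell_i=\ell_j=1$. The argument just given, with $\lambda=2^i-2^j\ge2^{i-1}$, shows $\|g_i*g_j^*\|_s\le C2^{-\alpha_pi}$. Moreover,
\begin{gather*}
    \|c_i*c_j^*-g_i*g_j^*\|_s\le\|c_i\|_s\|c_j-g_j\|_1+\|c_i-g_i\|_1\|g_j\|_2\le C2^{-\alpha_pi}.
\end{gather*}
The term $c_i*c_j$ is treated in the same way, with $\lambda=2^i+2^j$.
\end{proof}

\section{Counterexamples}\label{sec-5}

A regular weight $w$ is comparable to $w+\widetilde w$, so we assume that $w$ is even. We use $\|\cdot\|_{t,w}$ also for functions on $\zn$, and put $w_j:=w(2^j,0,\dots,0)$. If $u$ is supported in $B_{L/2}$ and $g(0)=0$, regularity gives
\begin{gather}\label{eq:weighted}
    \|u*D_Lg\|_{t,w}\le C\|u\|_t\,\|w(L\,\cdot)g\|_t,
\end{gather}
and the same holds for $1/w$. The next lemma is the correction step.

\begin{lemma}\label{le:step}
Assume that condition \textup{c)} of Theorem~\ref{th:main} fails. There is a constant $C_0$ with the following property. If $k,f$ are sequences with $\|k*f\|_A<1$, and $\eps>0$, then there are sequences $k',f'$ such that $\widehat{k'}-\widehat k$ takes values in $[-\eps,\eps]$ and
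\begin{gather}\label{eq:step}
    \|k'*f'\|_A<\tfrac14,\qquad\|k'-k\|_{q,w}+\|f'-f\|_{p,1/w}\le C_0,\qquad f'(0)=f(0).
\end{gather}
\end{lemma}
\begin{proof}
Fix $\eta:=2^{-n-7}$. The constants $C$ depend only on $n$, $p$ and $w$. We may assume that $\eps$ is small in terms of $k$ and $f$.

In both cases below we make the following choices, in this order. By Lemma~\ref{le:factor} we take $u,v$ with $\|u\|_q\le1$, $\|v\|_p\le1$ and $\|u*v+k*f\|_A\le\eta$. Next we take $L=2^l\ge L(v)$ such that $u,v$ are supported in $B_{L/2}$. Finally we take $c$ from Lemma~\ref{le:chirp} and $\lambda>0$, and set
\begin{gather*}
    U:=\lambda\big(u*D_Lc+u^**D_Lc^*\big),\qquad V:=\lambda^{-1}v*D_Lc^*.
\end{gather*}
Then $\widehat U$ is real, $V(0)=0$, and
\begin{gather*}
    U*V=u*v*D_L(c*c^*)+u^**v*D_L\big((c*c)^*\big).
\end{gather*}
From \eqref{eq:A1}--\eqref{eq:A3} and \eqref{eq:c2} we obtain
\begin{gather}\label{eq:UV}
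\begin{gathered}
    \|U*V+k*f\|_A\le3\eta,\\
    \|U\|_A\le\|\widehat U\|_\infty\le4\lambda\|u\|_1,\qquad\|V\|_A\le2\lambda^{-1}\|v\|_A\|c\|_s.
\end{gathered}
\end{gather}
If $p<2$, then $w\notin L^r$ means that $w$ is unbounded. So the following two cases are exhaustive.

\medskip\noindent
\emph{Case 1: $p=\infty$, or $2<p<\infty$ and $w$ is bounded.}
Here $s=p$ and $1/r=1/2-1/p=1/q-1/2$. Since $w\notin L^r$, we have $\sum_j2^{nj}w_j^r=\infty$. We can choose $M>0$ and $v$ such that
\begin{gather}\label{eq:M}
    M\|v\|_A\le\eps\quad\text{and}\quad\sum_{j:\,w_j\le M}2^{nj}w_j^r=\infty.
\end{gather}
For $p<\infty$, take $M=\sup w$ and use the last part of Lemma~\ref{le:factor}. For $p=\infty$ we have $\|v\|_A\le1$, and we take $M=\eps$. In this case $\liminf_jw_j=0$, because $1/w\notin L^\infty$. So either $w_j\le M$ for all large $j$, or $w_j\le M<w_{j+1}\le Cw_j$ for infinitely many $j$. Either way the series diverges.

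Put $\omega_j:=2^{nj/r}w_{j+l}$ and $\Gamma_0:=1+4\|u\|_1/\eps$. Consider the integers $j\ge j_\eta$ with $w_{j+l}\le M$ and $\omega_j^r\ge2\Gamma_0^r2^{-j/2}$. The last condition removes only a convergent series, so by \eqref{eq:M} the sum of $\omega_j^r$ over these $j$ diverges. If one of them has $\omega_j\ge\Gamma_0$, let $J=\{j\}$. Otherwise let $J$ be a finite set of them with $\Gamma_0^r\le\sum_J\omega_j^r\le2\Gamma_0^r$. In both cases
\begin{gather*}
    \Gamma:=\Big(\sum_{j\in J}\omega_j^r\Big)^{1/r}\ge\Gamma_0\quad\text{and}\quad\ell_j:=(\omega_j/\Gamma)^r\ge2^{-j/2}.
\end{gather*}
Let $c$ correspond to these $\ell_j$, and let $\lambda:=1/\Gamma$. Since $\omega_j=\Gamma\ell_j^{1/r}$, the estimates \eqref{eq:weighted} and \eqref{eq:c1} give
\begin{align*}
    \|U\|_{q,w}&\le C\Gamma^{-1}\big\|(\ell_j^{1/2}\omega_j)_{j\in J}\big\|_q=C\big\|(\ell_j^{1/q})_{j\in J}\big\|_q=C,\\
    \|V\|_{p,1/w}&\le C\Gamma\big\|(\ell_j^{1/2}/\omega_j)_{j\in J}\big\|_p=C\big\|(\ell_j^{1/p})_{j\in J}\big\|_p=C.
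\end{align*}
Likewise $\Gamma\|c\|_p\le CM$, because $2^{-nj/r}\le M/\omega_j$ for $j\in J$. Now \eqref{eq:UV} and \eqref{eq:M} show that $\|\widehat U\|_\infty\le\eps$ and $\|V\|_A\le C\eps$. The sequences $k':=k+U$ and $f':=f+V$ have the required properties, since for small $\eps$
\begin{gather*}
    \|k'*f'\|_A\le3\eta+\|k\|_1\|V\|_A+\|f\|_1\|U\|_A<\tfrac14.
\end{gather*}

\medskip\noindent
\emph{Case 2: $p<\infty$ and $w$ is unbounded.}
Take $c=c_j$ and put $\vartheta:=\lambda2^{nj(1/q-1/2)}$. By \eqref{eq:A2} and \eqref{eq:c1},
\begin{gather*}
    \|U\|_q\le C\vartheta\quad\text{and}\quad\|V\|_p\le C/\vartheta.
\end{gather*}
Using \eqref{eq:UV}, we can arrange that
\begin{gather*}
    \vartheta\le\eps,\qquad\|\widehat U\|_\infty\le\eps,\qquad\|V\|_A\le C\eps.
\end{gather*}
If $p>2$, choose $v$ with $\|v\|_A\le\eps^2$, determine $\lambda$ by $\vartheta=\eps$, and take $j$ large, so that $\lambda$ is small. If $p<2$, fix $\lambda$ with $4\lambda\|u\|_1\le\eps$ and take $j$ large, so that $\vartheta$ and $\|c\|_s$ are small.

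These bounds do not involve the weight. To obtain weighted bounds, we repeat $U$, $V$ and $f$ along a sparse lattice $H\zn$. Let
\begin{gather*}
    S(R):=\sum_{x\in\zn,\ 0<|x|_\infty\le R}w(Hx)^{-p},\quad R=1,2,4,\dots
\end{gather*}
Regularity gives $S(2R)\le CS(R)$, and $S(R)\to\infty$ because $1/w\notin L^p$. As $w$ is unbounded, there are arbitrarily large $H\in\mathbb N$ with $S(1)<\vartheta^p$. Fix one for which $U,V,f$ are supported in $B_{H/2}$ and $H\ge L(e)$ for each of $e=U*V+k*f$, $e=k*V$ and $e=U*f$. Let $R$ be the least power of $2$ with $S(R)\ge\vartheta^p$. Then $S(4R)\le C\vartheta^p$. Define the sequences
\begin{gather*}
    \sigma(x):=\frac{w(Hx)^{-p}}{S(R)}\I_{\{0<|x|_\infty\le R\}},\qquad
    \rho:=\frac{\I_{[-R,R]^n}*\I_{[-2R,2R]^n}}{(2R+1)^n}-\delta_0,\qquad\tau:=\sigma*\rho.
\end{gather*}
The sequence $\sigma$ is even and non-negative with sum $1$, and $\rho=1$ on its support. Hence $\tau(0)=1$, while $\rho(0)=0$. Both $\rho$ and $\tau$ take values in $[0,1]$ and vanish for $|x|_\infty>4R$. The $A$-norms of $\rho$, $\tau$ and $\sigma*\tau$ are at most $2^n+1$. Put
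\begin{gather*}
    k':=k+U*D_H\sigma,\qquad f':=f*D_H\tau+V*D_H\rho.
\end{gather*}
Then $f'(0)=f(0)$, and $\widehat{k'}-\widehat k$ takes values in $[-\eps,\eps]$. Further,
\begin{gather*}
    k'*f'=(U*V+k*f)*D_H\tau+k*V*D_H\rho+U*f*D_H(\sigma*\tau).
\end{gather*}
By \eqref{eq:A3}, $\|k'*f'\|_A\le2(2^n+1)(3\eta+C\eps\|k\|_1+\eps\|f\|_1)<\frac14$ for small $\eps$. Finally, if $\eps\|f\|_p\le1$, then \eqref{eq:weighted} gives
\begin{align*}
    \|k'-k\|_{q,w}&\le C\|U\|_q\|w(H\,\cdot)\sigma\|_q=C\|U\|_qS(R)^{-1/p}\le C,\\
    \|f'-f\|_{p,1/w}&\le C\big(\|f\|_p+\|V\|_p\big)S(4R)^{1/p}\le C.\qedhere
\end{align*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Assume that c) fails. Let $k_0:=\delta_0$ and $f_0:=\frac12\delta_0$. Given $k_i,f_i$ with $\|k_i*f_i\|_A<4^{-i}$, apply Lemma~\ref{le:step} to $2^ik_i$, $2^if_i$ and $\eps/2$, and divide the resulting sequences by $2^i$. We obtain $k_{i+1},f_{i+1}$ with $f_{i+1}(0)=\frac12$, with $\widehat{k_{i+1}}$ real, and with
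\begin{gather*}
    \|k_{i+1}*f_{i+1}\|_A<4^{-i-1},\qquad\|\widehat{k_{i+1}}-\widehat{k_i}\|_\infty\le2^{-i-1}\eps,\\
    \|k_{i+1}-k_i\|_{q,w}+\|f_{i+1}-f_i\|_{p,1/w}\le2^{-i}C_0.
\end{gather*}
So $k_i\to k$ in $\ell^q_w(\zn)$ and $f_i\to f$ in $\ell^p_{1/w}(\zn)$, and $\widehat{k_i}$ converges uniformly to a continuous periodic function $m$ with values in $[1-\eps,1+\eps]$. We have $f(0)=\frac12$. By \eqref{eq:moderate} and H\"older's inequality, $k*f(x)$ converges absolutely and equals $\lim_ik_i*f_i(x)=0$ for every $x\in\zn$.

For $\phi\in C_c^\infty(\rn)$, the functions $\sum_yk_i(y)\phi(\cdot+y)$ converge in $L^q_w$, and their Fourier transforms converge uniformly to $\widetilde m\widehat\phi$. Thus $m$ is admissible, and $\widetilde m(D)\phi=\sum_yk(y)\phi(\cdot+y)$. Take $\phi_0\in C_c^\infty(B_{1/4})$ with $\phi_0(0)=1$, and let $F:=\sum_zf(z)\phi_0(\cdot-z)\in L^p_{1/w}$. By Fubini's theorem,
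\begin{gather*}
    \scalp F{\widetilde m(D)\phi}=\sum_{z\in\zn}(k*f)(z)\,\scalp{\phi_0(\cdot-z)}{\phi}=0.
\end{gather*}
The smooth solution $F$ vanishes on an open set and $F(0)=\frac12$, so it is not a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hoelder}\textup{b)}]
Write $\alpha=\alpha_p$ and $\beta:=\alpha-n(1/q-1/2)$. Let $\gamma:=0$ if $2<p<\infty$, and $\gamma:=1/q-1/2$ otherwise. We use the regular weight
\begin{gather*}
    w:=\Lambda^\beta\big(\log(1+\Lambda)\big)^{-\gamma},
\end{gather*}
which equals $1$ for $2<p<\infty$. It suffices to prove the conclusion of Lemma~\ref{le:step} for this weight with the additional bound $\|\widehat{k'}-\widehat k\|_{\mathcal C^\alpha}\le\eps$. The symbols $\widehat{k_i}$ in the previous proof then converge in $\mathcal C^\alpha$.

Choose $\eta$, $u$, $v$ and $L=2^l$ as in the proof of Lemma~\ref{le:step}, with $\|v\|_A\le\eps$ if $2<p<\infty$. For large $N\ge l$ put $\lambda:=L^{-\beta}N^{\gamma-1/q}$ and
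\begin{gather*}
    a:=\lambda\sum_{j=N}^{2N-1}2^{-j\alpha}c_j,\qquad b:=\frac1{\lambda N}\sum_{j=N}^{2N-1}2^{j\alpha}c_j^*,\\
    U:=u*D_La+u^**D_La^*,\qquad V:=v*D_Lb.
\end{gather*}
For $N\le j<2N$, the function $w(L\,\cdot)$ is comparable to $L^\beta2^{j\beta}N^{-\gamma}$ on $\pm Q_j$. So \eqref{eq:weighted} and \eqref{eq:c1} give $\|U\|_{q,w}+\|V\|_{p,1/w}\le C$.

Expand $a*b$ and $a^**b$ as double sums. By \eqref{eq:c3}, the off-diagonal terms have total $\ell^s$ norm at most $CN2^{-N\alpha}$, and the diagonal terms are controlled by \eqref{eq:c2}. For large $N$ we get $\|a*b-\delta_0\|_s\le2\eta$ and $\|a^**b\|_s\le2\eta$, hence $\|U*V+k*f\|_A\le5\eta$.

The function $\widehat U$ is a sum over $j$ of trigonometric polynomials with frequencies of size comparable to $L2^j$ and with supremum at most $4\lambda\|u\|_12^{-j\alpha}$. Thus $\|U\|_A+\|\widehat U\|_{\mathcal C^\alpha}\le CL^\alpha\|u\|_1\lambda$, which tends to $0$ as $N\to\infty$ since $\gamma<1/q$. Finally,
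\begin{gather*}
    \|V\|_A\le2\|v\|_A\|b\|_s\le C\|v\|_AL^\beta N^{1/s-1/p-\gamma}.
\end{gather*}
For $2<p<\infty$ this is at most $C\eps$. Otherwise the exponent of $N$ is $1/s-1/2<0$. So $k':=k+U$ and $f':=f+V$ satisfy \eqref{eq:step} if $\eps$ is small and $N$ is large.
\end{proof}

\begin{remark}
Take $w=1$ and $2<p<\infty$ in Theorem~\ref{th:main}, and let $K=\widetilde m(D)\phi$ with $\widehat\phi>0$. We obtain, for every $1<q<2$, a function $K\in L^q(\rn)$ whose translates do not span a dense subspace of $L^q(\rn)$, although $\widehat K$ is continuous and strictly positive. The non-cyclic vectors in \cite{LO} are integrable, so their Fourier transforms necessarily have zeros.
\end{remark}

We do not have a characterization for weights which are not regular. The last example, which is in the spirit of \cite[Theorem 1.9]{GK}, shows that Theorem~\ref{th:main} becomes false if regularity is replaced by monotonicity and \eqref{eq:moderate}.

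\begin{example}
Let $w(x):=\Lambda(x)^{n+1}\omega(|x|)$, where
\begin{gather*}
    \omega(t):=\prod_{j\ge1}\big(1+\min\{j,(t-R_j)^+\}\big)^{n+2}
\end{gather*}
and the $R_j$ grow so fast that $R_{j+1}\ge2(R_j+j)$ and $\omega(t)\le C\sqrt{1+t}$. If $[t,t+t']$ meets at most one interval $[R_j,R_j+j]$, then $\omega(t+t')\le(1+t')^{n+2}\omega(t)$; otherwise $t'\ge t$. Hence $w$ satisfies \eqref{eq:moderate}. It is radial and increasing, and $1/w\in L^p$ for all $p$. Nevertheless, assertion b) of Theorem~\ref{th:main} fails for every $p$, including $p=2$.

\emph{Indeed:} Replace $\|e\|_A$ by $\|e\|:=\sum_x|e(x)|\Lambda(x)^{-n-2}$. Let $e=k*f$ with $\|e\|<1$. We treat the points $x\in\supp e$ one after another. Put $t_x:=|e(x)|\Lambda(x)^{-n-2}$, and let $y$ be a lattice point nearest to $R_jx/|x|$, with any unit vector in place of $x/|x|$ if $x=0$. For large $j$ we have $\Lambda(x)^{n+2}w(y)\le Cw(x+y)$. Add $a\delta_{-y}$ to $k$ and $b\delta_{x+y}$ to $f$, where
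\begin{gather*}
    a:=t_x^{1/q}/w(y),\qquad b:=-e(x)/a,\qquad\text{so that}\quad|b|\le Ct_x^{1/p}w(x+y).
\end{gather*}
The convolution of the two new terms cancels $e(x)\delta_x$. As $j\to\infty$ we have $a\to0$ and $b=O(R_j^{n+3/2})$, so both cross terms tend to $0$ in $\|\cdot\|$. Since $\sum_xt_x<1$, rapidly increasing choices of $j$ give \eqref{eq:step} for the new norm, together with $\|\widehat{k'}-\widehat k\|_\infty\le\eps$. The iteration above now yields a complex admissible symbol with $|m-1|\le\eps$ and a solution which is not a polynomial.
\end{example}

\end{document}
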